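\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rems}[equation]{Remarks}

\def\A{\mathcal A}\def\B{\mathcal B}\def\C{\mathcal C}\def\D{\mathcal D}
\def\E{\mathcal E}\def\G{\mathcal G}\def\Lc{\mathcal L}\def\Oc{\mathcal O}
\def\T{\mathcal T}\def\ZZ{\mathbb Z}\def\PP{\mathbb P}\def\lra{\longrightarrow}
\def\ol{\overline}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\GL}{GL}
\def\Pf{\noindent{\sl Proof:} }

\title{Ladders of derived module categories and zeros of linear recurrences}
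\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite-dimensional algebra is called $n$-derived-simple if its derived category has no
non-trivial ladder of $n$ consecutive recollements. We prove that this hierarchy never
stabilizes: over any field and for any $n\geq 2$, there is an algebra with two simple modules
which is $(n+1)$-derived-simple but not $n$-derived-simple.

This follows from a realization theorem. To a two-sided linear recurrence $(s_j)$ we attach an
algebra whose maximal ladders of height at least $2$ correspond bijectively to the maximal
intervals on which $s_j\neq 0$. We also obtain ladders which are infinite in exactly one
direction and, over $\mathbb F_p(t)$, an algebra having ladders of arbitrarily large finite
height but no infinite ladder.
\end{abstract}

\tableofcontents
\addcontentsline{toc}{section}{Introduction}

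\section*{Introduction}

A recollement \cite{BBD} describes a triangulated category in terms of two smaller ones, by means
of two triples of adjoint functors. Sometimes these triples can be prolonged by further adjoints.
The resulting diagram is a {\em ladder} \cite{BGS, AKLY}, and its {\em height} is the number of
recollements in it.

For the unbounded derived category $D(A)$ of a finite-dimensional algebra $A$, ladders were
studied by Angeleri H\"ugel, Koenig, Liu and Yang \cite{AKLY}. They showed that the height
governs the restriction of recollements to smaller derived categories, and gave examples
distinguishing the corresponding notions of derived simplicity. Qin and Han \cite{QH} called $A$
{\em $n$-derived-simple} if $D(A)$ has no non-trivial ladder of height $n$ formed by derived
categories of algebras, and used this concept in reductions of homological conjectures. So we have
implications
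\[
\text{$1$-derived-simple}\ \Longrightarrow\ \text{$2$-derived-simple}\ \Longrightarrow\
\text{$3$-derived-simple}\ \Longrightarrow\ \cdots .
\]
The examples that we know from \cite{AKLY, QH} concern only the first few of them. This leaves
the problem of whether the hierarchy stabilizes.

In several nearby situations a sufficiently long sequence of adjoints is automatically infinite.
This is so for algebras of finite global dimension \cite{AKLY} and for Gorenstein algebras
\cite{QH, ZZZZ}, the mechanism being Serre duality as in \cite{BK}. For a coproduct-preserving
tensor functor between rigidly-compactly generated categories, Balmer, Dell'Ambrogio and Sanders
\cite{BDS} proved that the sequence of adjoints has three terms, five terms, or is infinite in both
directions.

We show that no such rule holds for finite-dimensional algebras, even for those with two simple
modules. The pattern of ladders can be as complicated as the set of zeros of a linear recurrence.
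More precisely, let
\[
s_j=\lambda(a^jv),\qquad j\in\ZZ,\qquad a\in\GL_d(k),\quad v\in k^d,\quad \lambda\in (k^d)^*,
\]
with $s_0\neq 0$. Call a maximal non-empty interval $I\subset\ZZ$ on which $s_j\neq 0$ a {\em run}.
We construct an algebra $A(s)$ of dimension $4(d+2)$ and prove (Theorem \ref{thm:main}) that
{\em the non-trivial maximal ladders of height $\geq 2$ in $D(A(s))$ are in bijection with the
runs, the ladder of a run $I$ having height $|I|+1$}. Periodic sequences then separate the levels
$n$ and $n+1$ of the hierarchy for every $n\geq 2$.

To separate two levels one needs to exhibit a ladder and also to bound all the other ladders of
the same algebra. The second task is solved by a general observation. If $K$ has finite global
dimension and $N$ is a $K$-bimodule, then the semiorthogonal decompositions for the trivial
extension $K\ltimes(K\oplus N)$ correspond exactly to the decompositions for $K$ whose first
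component is preserved by $N$. We take for $K$ the Kronecker algebra. Its non-trivial
decompositions are labelled by $j\in\ZZ$, and we choose $N$ so that it preserves the $j$th one
precisely when $s_j\neq 0$. The use of a parameter of infinite multiplicative order to get
one-sided homological behavior is a known device, see \cite{JS}.

\vskip .2cm

There are three chapters. Chapter \ref{sec:ladders} recalls ladders and relates them to
decompositions of the category of perfect complexes. This material is standard, cf.\ \cite{AKLY}.
Chapter \ref{sec:triv} classifies the decompositions for the trivial extensions above. In Chapter
\ref{sec:rec} we construct $A(s)$ and prove the main result. Its consequences are collected in
\S\ref{subsec:cons}.


\section{Ladders and semiorthogonal decompositions}\label{sec:ladders}

\subsection{Ladders as chains of subcategories}

\paragraph{Conventions.}
We fix an arbitrary field $k$. Algebras are finite-dimensional over $k$, and modules are right
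modules. We write $D(A)$ for the unbounded derived category of all $A$-modules and $\Perf(A)$
for the subcategory of perfect complexes, which are its compact objects. Subcategories of
triangulated categories are assumed strictly full and triangulated. For a class $S$ of objects,
$\langle S\rangle$ and $\Loc(S)$ denote the thick and the localizing subcategory generated by $S$.
We write $\C^\perp$, resp.\ ${}^\perp\C$, for the subcategory of objects $x$ with $\Hom(\C,x)=0$,
resp.\ $\Hom(x,\C)=0$.

\paragraph{Semiorthogonal decompositions.}
A {\em semiorthogonal decomposition} (SOD) of a triangulated category $\T$ is a pair of
subcategories $(\A,\B)$ such that $\Hom(\B,\A)=0$ and each $x\in\T$ fits into a triangle
\begin{equation}\label{eq:triangle}
x_\B\lra x\lra x_\A\lra x_\B[1],\qquad x_\A\in\A,\quad x_\B\in\B.
\end{equation}
It is {\em non-trivial} if $\A,\B\neq 0$. We use the following basic properties \cite{BK}. One has
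$\A=\B^\perp$ and $\B={}^\perp\A$. The functor $x\mapsto x_\A$ is left adjoint to the embedding of
$\A$, and $x\mapsto x_\B$ is right adjoint to the embedding of $\B$. These functors give
equivalences $\T/\B\simeq\A$ and $\T/\A\simeq\B$.

\begin{lem}\label{lem:basic}
(a) If $(\A,\B)$ and $(\A',\B')$ are SODs of $\T$ with $\A\subset\A'$ and $\B\subset\B'$, then
they coincide.

(b) Let $\A,\B\subset\Perf(A)$ be thick subcategories with $\Hom(\B,\A)=0$ and
$\langle\A\cup\B\rangle=\Perf(A)$. Then $(\A,\B)$ is an SOD.
\end{lem}

\Pf (a) We have $\A'=\B'^\perp\subset\B^\perp=\A$, and similarly for $\B'$.

(b) By orthogonality, the objects admitting a triangle \eqref{eq:triangle} form a triangulated
subcategory, on which this triangle is functorial. It suffices to show that this subcategory is
thick. If $x=x_1\oplus x_2$ lies in it, then the projector onto $x_1$ induces an idempotent of
$x_\B$, which splits. So $x_\B\to x$ is the direct sum of two morphisms $b_i\to x_i$ with
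$b_i\in\B$. Their cones are summands of $x_\A$ and therefore lie in $\A$. \qed

\paragraph{Chains and derived simplicity.}

\begin{defi}
A {\em chain} in $\T$ is a family $(\D_i)_{i\in J}$ of subcategories, indexed by an interval
$J\subset\ZZ$ with at least three elements, such that $(\D_i,\D_{i+1})$ is an SOD whenever
$i,i+1\in J$. Its {\em height} is $|J|-2$. It is {\em non-trivial} if all the $\D_i$ are
non-zero. Chains which differ by a translation of the indices are identified.
\end{defi}

Each term of a chain determines its neighbors, so every chain extends to a unique maximal one.
Further, $\D_{i-1}\simeq\T/\D_i\simeq\D_{i+1}$. So, up to equivalence, $\D_i$ depends only on the
parity of $i$.

A recollement with middle category $\T$ is, up to equivalence, the same as a chain with three terms
\cite[1.4.4]{BBD}. In the customary notation, these terms are the images of $j_*$, $i_*$ and $j_!$.
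Accordingly, a ladder of height $n$ in the sense of \cite{AKLY}, or an $n$-recollement in the sense
of \cite{QH}, is the same as a chain of height $n$.

\begin{defi}
An algebra $A$ is {\em $n$-derived-simple} if $D(A)$ has no non-trivial chain of height $n$ whose
terms are equivalent to derived categories of algebras.
\end{defi}

Our upper bounds on heights will hold for all chains, with no condition on their terms.

\subsection{Passage to perfect complexes}

We need the following consequence of Brown representability, see \cite{Ne, NS}.

\begin{prop}\label{prop:brown}
If $\Lc\subset D(A)$ is the localizing subcategory generated by a set of perfect complexes, then
$(\Lc^{\perp\perp},\Lc^\perp,\Lc)$ is a chain. \qed
\end{prop}

\begin{prop}\label{prop:compact}
(a) If $(\A,\B)$ is an SOD of $\Perf(A)$, then
\[
\bigl(\Loc(\A)^{\perp\perp},\ \Loc(\A)^\perp,\ \Loc(\A),\ \Loc(\B)\bigr)
\]
is a chain in $D(A)$.

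(b) Every chain with four terms in $D(A)$ has this form.
\end{prop}

\Pf (a) Objects of $\B$ are compact, so $\Hom(\B,\Loc(\A))=0$. Hence
$\Hom(\Loc(\B),\Loc(\A))=0$. The objects admitting a triangle \eqref{eq:triangle} for the pair
$(\Loc(\A),\Loc(\B))$ form a localizing subcategory containing $A$. So this pair is an SOD of
$D(A)$. It remains to apply Proposition \ref{prop:brown}.

(b) Let $(\D_0,\D_1,\D_2,\D_3)$ be a chain. The subcategories $\D_1,\D_2,\D_3$ are left
orthogonals, so they are closed under coproducts. Let $l$ and $r$ be the left and the right
adjoint of the embedding of $\D_2$, regarded as endofunctors of $D(A)$. A coproduct of triangles
\eqref{eq:triangle} for $(\D_1,\D_2)$ is again such a triangle, so $r$ preserves coproducts. The
isomorphisms
\[
\Hom(lx,y)\simeq\Hom(lx,ry)\simeq\Hom(x,ry)
\]
now show that $l$ preserves compact objects. Thus, for perfect $x$, the triangle
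\eqref{eq:triangle} for $(\D_2,\D_3)$ consists of perfect complexes. In other words,
$\A=\D_2\cap\Perf(A)$ and $\B=\D_3\cap\Perf(A)$ form an SOD of $\Perf(A)$. The inclusions
$\Loc(\A)\subset\D_2$ and $\Loc(\B)\subset\D_3$ are equalities by part (a) and Lemma
\ref{lem:basic}(a). \qed


\section{Semiorthogonal decompositions of trivial extensions}\label{sec:triv}

\subsection{A criterion for orthogonality}

\paragraph{Induction and reduction.}
Let $K$ be an algebra of finite global dimension and $N$ be a finite-dimensional $K$-bimodule. We
have the exact functor
\[
\Phi=(-)\otimes^L_KN:\ \Perf(K)\lra\Perf(K).
\]
Put $M=K\oplus N$ and let $A=K\ltimes M$ be the trivial extension. Thus $A=K\oplus M$, with $M$ an
ideal of square zero. The homomorphisms $K\to A\to K$ give functors
\[
\begin{aligned}
\Perf(K)&\lra\Perf(A), & E&\mapsto \Ind E=E\otimes^L_KA,\\
\Perf(A)&\lra\Perf(K), & X&\mapsto \ol X=X\otimes^L_AK,
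\end{aligned}
\]
with $\ol{\Ind E}\simeq E$.

Let $X,Y\in\Perf(A)$. Tensoring $X$ with the exact sequence of $A$-bimodules $0\to M\to A\to K\to 0$,
we get a triangle in $D(A)$
\begin{equation}\label{eq:devissage}
\ol X\otimes^L_KM\lra X\lra\ol X\lra \ol X\otimes^L_KM[1],
\end{equation}
natural in $X$. Its first and third terms are complexes of $K$-modules, and
$\ol X\otimes_K^LM=\ol X\oplus\Phi\ol X$. For any complex $Z$ of $K$-modules we have
$\RHom_A(Y,Z)\simeq\RHom_K(\ol Y,Z)$. So we get a triangle
\begin{equation}\label{eq:homs}
\RHom_K(\ol Y,\ol X)\oplus\RHom_K(\ol Y,\Phi\ol X)\lra\RHom_A(Y,X)\lra\RHom_K(\ol Y,\ol X)
\overset{+1}{\lra}.
\end{equation}

\paragraph{Absence of cancellation.}
For a general trivial extension, the two outer terms of such a triangle could cancel each other.
The summand $K\subset M$ is there to prevent this.

\begin{lem}\label{lem:key}
For $X,Y\in\Perf(A)$ the following are equivalent:
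\begin{itemize}
\item[(i)] $\RHom_A(Y,X)=0$.
\item[(ii)] $\RHom_K(\ol Y,\ol X)=0$ and $\RHom_K(\ol Y,\Phi\ol X)=0$.
\end{itemize}
\end{lem}

\Pf By \eqref{eq:homs}, (ii) implies (i). Assume (i) and put
\[
h_m=\dim\Hom_K(\ol Y,\ol X[m]),\qquad g_m=\dim\Hom_K(\ol Y,\Phi\ol X[m]).
\]
The connecting maps of \eqref{eq:homs} are isomorphisms, so $h_m=h_{m+1}+g_{m+1}$ for all $m$.
Since $\ol X$ and $\ol Y$ are perfect, $h_m=0$ for $m\ll 0$. By ascending induction, all the
$h_m$ and $g_m$ vanish. \qed

\subsection{Invariant decompositions}

Call an SOD $(\A,\B)$ of $\Perf(K)$ {\em $\Phi$-invariant} if $\Phi(\A)\subset\A$ or,
equivalently, $\Hom(\B,\Phi(\A))=0$.

\begin{prop}\label{prop:invariant}
The correspondence $(\A,\B)\mapsto(\langle\Ind\A\rangle,\langle\Ind\B\rangle)$ is a bijection
between $\Phi$-invariant SODs of $\Perf(K)$ and all SODs of $\Perf(A)$. Non-trivial SODs
correspond to non-trivial ones.
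\end{prop}

\Pf Let $(\A,\B)$ be $\Phi$-invariant. By Lemma \ref{lem:key} we have
$\Hom(\langle\Ind\B\rangle,\langle\Ind\A\rangle)=0$. The thick subcategory generated by these
two subcategories contains $A=\Ind K$. So they form an SOD by Lemma \ref{lem:basic}(b). We
recover $\A$ and $\B$ from them by reduction. This proves injectivity and the last claim.

Conversely, let $(\A',\B')$ be an SOD of $\Perf(A)$. Put
\[
\A=\langle\, \ol X\mid X\in\A'\,\rangle,\qquad \B=\langle\, \ol Y\mid Y\in\B'\,\rangle.
\]
Lemma \ref{lem:key} gives $\Hom(\B,\A)=0$ and $\Hom(\B,\Phi(\A))=0$. Reducing the triangle
\eqref{eq:triangle} for the object $A$, we see that $K\in\langle\A\cup\B\rangle$. So $(\A,\B)$ is a
$\Phi$-invariant SOD. The opposite implication of Lemma \ref{lem:key} shows that
\[
\Ind\A\subset\B'^\perp=\A',\qquad \Ind\B\subset{}^\perp\A'=\B'.
\]
By Lemma \ref{lem:basic}(a), $(\A',\B')$ is the image of $(\A,\B)$. \qed


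\section{The algebra of a linear recurrence}\label{sec:rec}

\subsection{A bimodule over the Kronecker algebra}

\paragraph{The projective line.}
Let $w$ be the coordinate on $\PP^1=\PP^1_k$. We realize $\Oc(j)$ as the sheaf
$\Oc(j\cdot\infty)$ of rational functions. Let $x,y:\Oc(j)\to\Oc(j+1)$ be the multiplications by
$1$ and by $w$. They give exact sequences
\begin{equation}\label{eq:euler}
0\lra\Oc(j-1)\overset{(x,y)}{\lra}\Oc(j)^{\oplus 2}\overset{(y,-x)}{\lra}\Oc(j+1)\lra 0.
\end{equation}
Put $T=\Oc\oplus\Oc(1)$. From now on, $K=\End(T)$ is the Kronecker algebra. It has a basis formed
by the two projectors $e_0,e_1$ and the two arrows $x,y:\Oc\to\Oc(1)$. The functor $\RHom(T,-)$ is
an equivalence $D^b(\operatorname{Coh}\PP^1)\to\Perf(K)$, see \cite{Be}. We use it to identify
the two categories, so that $\Oc(i)=e_iK$ for $i=0,1$. The next fact is well known.

\begin{lem}\label{lem:P1}
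The non-trivial SODs of $\Perf(K)$ are the pairs
$(\langle\Oc(j)\rangle,\langle\Oc(j+1)\rangle)$, $j\in\ZZ$.
\end{lem}

\Pf These pairs are SODs by \eqref{eq:euler} and Lemma \ref{lem:basic}(b). Conversely, let
$(\A,\B)$ be a non-trivial SOD. Every object is a direct sum of shifts of line bundles and torsion
sheaves. Between a line bundle and a non-zero torsion sheaf, $\RHom$ is non-zero in both
directions. Since torsion sheaves do not generate, one of $\A,\B$ contains a line bundle. The
other one then contains no non-zero torsion sheaf, so it contains a line bundle too. Therefore
neither contains a non-zero torsion sheaf. Finally, $\RHom(\Oc(i),\Oc(j))=0$ only for
$i=j+1$. \qed

\paragraph{Vector bundles attached to a recurrence.}
By a {\em recurrence of order $d$} we mean a sequence $s=(s_j)_{j\in\ZZ}$ together with a
presentation
\[
s_j=\lambda(a^jv),\qquad a\in\GL(V),\quad v\in V,\quad\lambda\in V^*,\quad \dim V=d.
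\]
Any two-sided sequence satisfying a non-trivial linear recurrence relation with constant
coefficients has such a presentation. We always assume that $s_0\neq 0$, which for a non-zero
sequence can be achieved by shifting the indices. In particular, $v\neq 0$ and $\lambda\neq 0$.

Consider the operator $z=w\,a^{-1}$ on $V(w)=V\otimes k(w)$ and the lattices
\[
\Lambda_0=V\otimes\Oc_{\PP^1,0}+k\cdot w^{-1}v,\qquad
\Lambda_\infty=\bigl\{f\in V\otimes\Oc_{\PP^1,\infty}\ \big|\ \lambda(f(\infty))=0\bigr\}
\]
over the local rings at $0$ and $\infty$. They satisfy $z\Lambda_0\subset\Lambda_0$ and
$z^{-1}\Lambda_\infty\subset\Lambda_\infty$.

For $j\in\ZZ$ let $\E_j$ be the vector bundle on $\PP^1$ with generic fiber $V(w)$ whose stalk is
$\Lambda_0$ at $0$, is $z^j\Lambda_\infty$ at $\infty$, and is $V\otimes\Oc_{\PP^1,P}$ at any other
closed point $P$. The multiplications by $1$ and by $z$ define commuting morphisms
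\[
x,y:\ \E_j\lra\E_{j+1}.
\]
Here $x$ is an isomorphism away from $\infty$, and $y$ is an isomorphism away from $0$. So the
Koszul sequences
\begin{equation}\label{eq:eulerE}
0\lra\E_{j-1}\overset{(x,y)}{\lra}\E_j^{\oplus 2}\overset{(y,-x)}{\lra}\E_{j+1}\lra 0
\end{equation}
are exact. Put $\G_j=\E_j\otimes\Oc(-j)$.

\begin{lem}\label{lem:cohomology}
(a) For $m\geq 0$ we have $H^1(\G_j(m))=0$ and $\dim H^0(\G_j(m))=(m+1)d$.

(b) The cohomology of $\G_j(-1)$ vanishes if and only if $s_j\neq 0$.
\end{lem}

\Pf The stalk of $\G_j$ at $\infty$ is
\[
w^{-j}z^j\Lambda_\infty=a^{-j}\Lambda_\infty=
\bigl\{f\in V\otimes\Oc_{\PP^1,\infty}\ \big|\ \lambda(a^jf(\infty))=0\bigr\}.
\]
So $\G_j$ is obtained from $V\otimes\Oc$ by two elementary modifications, one raising and one
lowering the degree by $1$. It has rank $d$ and degree $0$, whence $\chi(\G_j(m))=(m+1)d$. It also
contains $V\otimes\Oc(-1)$ with a torsion quotient. This gives (a).

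Since $\chi(\G_j(-1))=0$, for (b) it suffices to find $H^0(\G_j(-1))$. A section is a rational
function $f\in V(w)$ which vanishes at $\infty$ and whose only possible pole is a simple pole at
$0$ with residue in $kv$. Hence $f=cw^{-1}v$ with $c\in k$. The only remaining condition is
that $wf=cv$ lies in the stalk of $\G_j$ at $\infty$. It reads $c\,s_j=0$. \qed

\paragraph{The bimodule.}
The two projectors and the morphisms $x,y:\E_0\to\E_1$ define a homomorphism
$K\to\End(\E_0\oplus\E_1)$. Therefore
\[
N=\Hom(T,\E_0\oplus\E_1)
\]
is a $K$-bimodule. The sheaf of homomorphisms from $T$ to $\E_0\oplus\E_1$ is
$\G_0\oplus\G_0(-1)\oplus\G_1(1)\oplus\G_1$. As $s_0\neq 0$, Lemma \ref{lem:cohomology} gives
\begin{equation}\label{eq:dimN}
\Ext^1(T,\E_0\oplus\E_1)=0,\qquad\dim N=d+0+2d+d=4d.
\end{equation}
Let $\Phi=(-)\otimes^L_KN$, as in Chapter \ref{sec:triv}.

\begin{prop}\label{prop:Phi}
For every $j\in\ZZ$ we have $\Phi(\Oc(j))\simeq\E_j$. In particular, the SOD
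$(\langle\Oc(j)\rangle,\langle\Oc(j+1)\rangle)$ is $\Phi$-invariant if and only if $s_j\neq 0$.
\end{prop}

\Pf We construct isomorphisms $\varphi_j:\Phi(\Oc(j))\to\E_j$ which carry $\Phi(x),\Phi(y)$ to
$x,y$. For $i=0,1$ we have, by \eqref{eq:dimN},
\[
\Phi(\Oc(i))=e_iN=\RHom(T,\E_i).
\]
This gives $\varphi_0$ and $\varphi_1$. They are compatible with $x$ and $y$ by the definition
of the left action on $N$.

Suppose that compatible $\varphi_{j-1},\varphi_j$ are given. Consider the image under $\Phi$ of the
triangle given by \eqref{eq:euler}, and the triangle given by \eqref{eq:eulerE}. The pair
$(\varphi_{j-1},\varphi_j^{\oplus 2})$ identifies their first arrows, so it extends to an
isomorphism of triangles. The third component is the required $\varphi_{j+1}$, since compatibility
with $(y,-x)$ means compatibility with both $x$ and $y$. In the same way, the pair
$(\varphi_j^{\oplus 2},\varphi_{j+1})$ identifies the second arrows and yields $\varphi_{j-1}$. So
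we can proceed by induction in both directions.

The last claim follows from Lemma \ref{lem:cohomology}(b), because
$\RHom(\Oc(j+1),\E_j)=R\Gamma(\G_j(-1))$. \qed

\subsection{The main result: ladders and runs}

We define the {\em algebra of the recurrence} $s$ to be
\[
A(s)=K\ltimes(K\oplus N).
\]
It has dimension $4(d+2)$ and two simple modules, both one-dimensional. Put
\[
X_j=\Ind\Oc(j)\in\Perf(A(s)),\qquad\Lc_j=\Loc(X_j)\subset D(A(s)).
\]
Recall that a run of $s$ is a maximal non-empty interval, finite or infinite, in the set
$\{j\in\ZZ\mid s_j\neq 0\}$.

\begin{thm}\label{thm:main}
(a) The non-trivial SODs of $\Perf(A(s))$ are the pairs
$(\langle X_j\rangle,\langle X_{j+1}\rangle)$ with $s_j\neq 0$.

(b) The non-trivial maximal chains of height $\geq 2$ in $D(A(s))$ are in bijection with the runs
of $s$. The chain corresponding to a run $I$ has height $|I|+1$. It is infinite to the left,
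resp.\ to the right, if and only if $I$ is.

(c) Every term of each of these chains is equivalent to $D(R)$, where
$R=k[t_0,\dots,t_d]/(t_0,\dots,t_d)^2$.
\end{thm}

\Pf (a) Combine Proposition \ref{prop:invariant}, Lemma \ref{lem:P1} and Proposition
\ref{prop:Phi}.

\vskip .2cm

(b) First, the $\Lc_j$ are pairwise distinct. Indeed, if $X_m\in\Lc_j$, then reduction gives
$\Oc(m)\in\Loc(\Oc(j))$ in $D(K)$. Since $\Oc(j+1)$ is compact, this implies
$\RHom(\Oc(j+1),\Oc(m))=0$, so $m=j$.

Let $I$ be a run. Consider the subcategories $\Lc_j$, $j\in I\cup(I+1)$, in increasing order of
$j$. If $I$ has a least element $m$, put in front of them the two further terms
$\Lc_m^{\perp\perp},\Lc_m^\perp$, with indices $m-2$ and $m-1$. By part (a) and Proposition
\ref{prop:compact}(a), this is a non-trivial chain. We denote it $C(I)$. It is infinite in a given
direction exactly when $I$ is. For a finite run $I=[m,m']$ it has the form
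\[
C(I)=\bigl(\Lc_m^{\perp\perp},\ \Lc_m^\perp,\ \Lc_m,\ \Lc_{m+1},\ \dots,\ \Lc_{m'+1}\bigr),
\]
with $|I|+3$ terms, so its height is $|I|+1$.

Now let $(\D_i)_{i\in J}$ be any non-trivial chain of height $\geq 2$. The set
\[
J'=\{i\in J\mid i-2\in J,\ i+1\in J\}
\]
is a non-empty interval. Let $i\in J'$. Applying Proposition \ref{prop:compact}(b) to
$(\D_{i-2},\dots,\D_{i+1})$ and using part (a), we get
\[
(\D_i,\D_{i+1})=(\Lc_{j(i)},\Lc_{j(i)+1}),\qquad s_{j(i)}\neq 0.
\]
As the $\Lc_j$ are distinct, $j(i)$ is unique, and $j(i+1)=j(i)+1$ whenever $i,i+1\in J'$. After a
translation we can assume that $j(i)=i$. Then $J'$ lies in a unique run $I$. Since a term of a chain
determines its neighbors, our chain is a part of $C(I)$.

The interval $J'$, normalized in this way, grows when the chain is extended. For $C(I)$ it is
equal to $I$, which is maximal. So the chains $C(I)$ are maximal and pairwise distinct, and there
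are no other non-trivial maximal chains of height $\geq 2$.

\vskip .2cm

(c) Each $C(I)$ has two consecutive terms of the form $\Lc_j,\Lc_{j+1}$, and each of its terms is
equivalent to one of these two. So it suffices to show that $\Lc_j\simeq D(R)$ for all $j$. By
adjunction and Proposition \ref{prop:Phi},
\[
\RHom_{A(s)}(X_j,X_j)\simeq\RHom\bigl(\Oc(j),\,\Oc(j)^{\oplus 2}\oplus\E_j\bigr)
\simeq k^2\oplus R\Gamma(\G_j).
\]
By Lemma \ref{lem:cohomology}(a), this has cohomology only in degree $0$, of dimension $d+2$. So
$X_j$ is a compact generator of $\Lc_j$ with $\Hom(X_j,X_j[m])=0$ for $m\neq 0$. By Keller's
theorem \cite{Ke}, an algebraic triangulated category with coproducts and such a generator is
equivalent to the derived category of its endomorphism algebra.

It remains to identify $\End(X_j)$. Reduction gives a surjective homomorphism
$\End(X_j)\to\End(\Oc(j))=k$. Let $f,g$ lie in its kernel, and let
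$\iota:\ol{X_j}\otimes^L_KM\to X_j$ be the first arrow of \eqref{eq:devissage}. By naturality of
that triangle, $\ol g=0$ implies that $g$ factors through $\iota$, and $\ol f=0$ implies that
$f\iota=0$. Hence $fg=0$. So the kernel is an ideal of square zero and dimension $d+1$, which
means that $\End(X_j)\simeq R$. \qed

\begin{cor}\label{cor:criterion}
Let $n\geq 2$. The algebra $A(s)$ is $n$-derived-simple if and only if there is a zero among any
$n-1$ consecutive terms of $s$. \qed
\end{cor}

\subsection{Consequences}\label{subsec:cons}

\paragraph{The hierarchy does not stabilize.}

\begin{cor}\label{cor:strict}
For any field $k$ and any $n\geq 2$ there is a $k$-algebra of dimension $4(n+2)$, with two simple
modules, which is $(n+1)$-derived-simple but not $n$-derived-simple. All its non-trivial maximal
ladders of height $\geq 2$ have height exactly $n$.
\end{cor}

\Pf Put $s_j=0$ if $j\equiv-1 \pmod n$ and $s_j=1$ otherwise. This is a recurrence of order $n$,
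with $a$ the cyclic permutation of a basis of $k^n$ and $v$ a basis vector. All its runs have
$n-1$ elements. \qed

\paragraph{A family of dimension 16; one-sided ladders.}
For $q\in k\setminus\{0,1\}$ let $A_q$ be the algebra of the recurrence $s_j=q^{j+1}-1$, with
$a=\operatorname{diag}(q,1)$. It has dimension $16$.

\begin{cor}
(a) If $q$ has finite multiplicative order $n$, then $A_q$ is $(n+1)$-derived-simple but not
$n$-derived-simple.

(b) If $q$ has infinite order, then $D(A_q)$ has exactly two non-trivial maximal ladders of height
$\geq 2$. One is infinite only to the left, and the other only to the right.
\end{cor}

\Pf In case (a) all runs have $n-1$ elements. In case (b) the runs are $(-\infty,-2]$ and
$[0,\infty)$. \qed

\vskip .2cm

Thus, over $\mathbb C$, all the levels $n\geq 2$ are already separated by algebras of dimension $16$.

\paragraph{Unbounded heights without an infinite ladder.}

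\begin{cor}\label{cor:lech}
Let $k$ have characteristic $p>0$ and contain an element $t$ transcendental over $\mathbb F_p$.
Then there is a $k$-algebra with two simple modules which is not $n$-derived-simple for any $n$,
but whose derived category has no non-trivial ladder of infinite height.
\end{cor}

\Pf We use Lech's sequence \cite{Le}
\[
f_j=(1+t)^j-t^j-1.
\]
We have $f_0=-1$, and for $j<0$ the function $f_j$ has a pole at $t=-1$. For $j>0$ write $j=p^mu$
with $p\nmid u$. If $u=1$, then $f_j=0$. If $u>1$, then the coefficient of $t^{p^m}$ in $f_j$ is
$u\neq 0$.

Put $s_j=f_jf_{-j}$. This is a linear combination of geometric progressions with non-zero ratios,
so it is a recurrence, and $s_0=1$. Its zeros are the numbers $\pm p^m$, $m\geq 0$. So all its runs
are finite, and their lengths are unbounded. \qed

\begin{rems}
(a) By the Skolem--Mahler--Lech theorem \cite{Le}, in characteristic $0$ the set of zeros of a
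recurrence is either finite or contains a full residue class. So our construction cannot give
Corollary \ref{cor:lech} in characteristic $0$, and we do not know whether it holds there.

(b) By Theorem \ref{thm:main}, $D(A(s))$ has a non-trivial ladder infinite in both directions if and
only if $s$ has no zeros. A multiplication table of $A(s)$ is found from $(a,v,\lambda)$ by linear
algebra. So deciding whether a $\mathbb Q$-algebra with two simple modules has such a ladder is at
least as hard as the two-sided Skolem problem studied in \cite{BL}.

(c) We make no claim about maximal ladders of height $1$, since they need not restrict to perfect
complexes. For the distinction between $1$- and $2$-derived simplicity, see \cite{AKLY}.
\end{rems}


\end{document}
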